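\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\let\mod=\undefined
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
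\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Undecidability of regularity and degeneration\\
for direct powers of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ and $N$ be modules over a strictly wild algebra.
We show that no algorithm decides whether the orbit closure of $M^n$ is
regular (normal, Cohen--Macaulay) at $N^n$ for all $n$, or whether $M^n$
degenerates to $N^n$ for some $n$.
More precisely, if $M$ is fixed and $N$ runs through an algebraic family,
then the sets of parameters at which a singularity, or a degeneration,
occurs for some $n$ are exactly the recursively enumerable unions of
closed sets.
\end{abstract}

\section{Introduction and the main result}

We work over an algebraically closed field $k$ of arbitrary characteristic.
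Algebras are associative, unital and finitely generated, and modules are
finite dimensional left modules.
Write $\BM(d)$ for the space of $d\times d$-matrices over $k$.
Once generators $a_1,\ldots,a_g$ of an algebra $A$ are chosen, the actions
of $A$ on $k^d$ become the points of a closed subset $\mod_A(d)$ of
$\BM(d)^g$.
The points isomorphic to a module $M$ form a $\GL(d)$-orbit $\CO_M$, and
$M$ degenerates to $N$ if $\CO_N\subseteq\ov{\CO}_M$.
A basic aim of the subject is to read off from the modules whether this
happens, and what $\ov{\CO}_M$ looks like at the points of $\CO_N$.
Results of this kind can be found in \cite{BZ}, \cite{Bmin}, \cite{Btame},
\cite{Rie}, \cite{Zfin}, \cite{Zgiv}, \cite{Zuni}, \cite{Zcodim2} and in
the survey \cite{Zsur}.
An orbit closure which is neither unibranch nor Cohen--Macaulay was found
in \cite{Zbad}.

Loc and Zwara \cite{LZ} proved that $\ov{\CO}_M$ is regular everywhere
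precisely when $B=A/\Ann(M)$ is hereditary and $M$ has no self-extensions
over $B$.
They treated hypersurfaces in \cite{LZhyp}.
For regularity at a single point $N$ there are homological sufficient
conditions.
For instance, by \cite[Proposition~2.2]{Zuni} it is enough to have an exact
sequence $0\to U\to U\oplus M\to N\to 0$ with
$$
\dim_k\Hom_A(U\oplus M,M)=\dim_k\Hom_A(U\oplus M,N).
$$
Conditions of this type pass from the pair $(M,N)$ to its direct powers
$(M^n,N^n)$.
So the property which a local version of the theorem of Loc and Zwara could
be expected to describe is the regularity of $\ov{\CO}_{M^n}$ at $N^n$ for
all $n$.
Similarly, the inequalities between dimensions of homomorphism spaces that
are used to detect degenerations do not distinguish $(M,N)$ from
$(M^n,N^n)$.
This leads to the relation ``$M^n$ degenerates to $N^n$ for some $n$'',
which is weaker than degeneration (see \cite{Nor}) and defines the topology
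studied in \cite{HT}.
We show that both properties are as complicated as their definitions allow.

Recall that $A$ is strictly wild if there is a homomorphism
$A\to\BM_r(k\langle X,Y\rangle)$ such that the induced functor
$V\mapsto V^r$ from $k\langle X,Y\rangle$-modules to $A$-modules is fully
faithful.
Examples are $k\langle X,Y\rangle$ itself and the path algebra of any
connected quiver without oriented cycles which is neither Dynkin nor
extended Dynkin (see \cite[Chapters~XVIII and~XIX]{SS}).
We fix such a homomorphism, and a finitely generated subfield $F$ of $k$
containing all coefficients of the images of $a_1,\ldots,a_g$.
For $A=k\langle X,Y\rangle$ one may take the prime field.
A module is defined over $F$ if the generators act by matrices over $F$.
A \emph{family} $(N_\lambda)_{\lambda\in k^s}$ is a morphism
$k^s\to\mod_A(d)$ given by polynomials over $F$.
We call a subset of $k^s$ \emph{enumerable} if it is the union of the zero
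sets of a computable sequence of finite subsets of $F[T_1,\ldots,T_s]$.

\begin{thm} \label{main}
Let $A$ be a strictly wild algebra.
The following conditions are equivalent for a subset $\CZ$ of $k^s$.
\begin{enumerate}
\item[(1)] The set $\CZ$ is enumerable.
\item[(2)] There are a module $M$ defined over $F$ and a family
 $(N_\lambda)$ of degenerations of $M$ such that
 $$
 \CZ=\{\lambda\in k^s\mid\ov{\CO}_{M^n}\text{ is singular at }
 N_\lambda^n\text{ for some }n\geq 1\}.
 $$
\item[(3)] There are a module $M$ defined over $F$ and a family
 $(N_\lambda)$ such that
 $$
 \CZ=\{\lambda\in k^s\mid M^n\text{ degenerates to }N_\lambda^n
 \text{ for some }n\geq 1\}.
 $$
\end{enumerate}
Moreover, the modules can be chosen so that for every $\lambda\in\CZ$ and
all sufficiently large $n$, the singularity in (2) is neither unibranch nor
Cohen--Macaulay, and the degeneration in (3) exists.
\end{thm}

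For example, there are a pair $M$ of complex matrices and a family
$(N_\lambda)_{\lambda\in{\mathbb C}}$ of its degenerations such that some
$\ov{\CO}_{M^n}$ is singular at $N_\lambda^n$ exactly when $\lambda$ is
a prime number.
In the next statement, the input of an algorithm is a tuple of matrices
over the algebraic closure $\ov{F}$ of $F$ in $k$.

\begin{cor} \label{undec}
Every strictly wild algebra has modules $M$ and $L$ with the following
properties.
\begin{enumerate}
\item[(1)] No algorithm decides, given a degeneration $N$ of $M$, whether
 $\ov{\CO}_{M^n}$ is regular at $N^n$ for all $n$.
 The degenerations with this property do not even form a recursively
 enumerable set.
 The same is true with ``normal'', ``unibranch'' or ``Cohen--Macaulay'' in
 place of ``regular''.
\item[(2)] For every $m$ there is a degeneration $N$ of $M$ such that
 $\ov{\CO}_{M^n}$ is regular at $N^n$ for $n\leq m$, but neither unibranch
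 nor Cohen--Macaulay there for large $n$.
\item[(3)] No algorithm decides, given a module $N$, whether $L^n$
 degenerates to $N^n$ for some $n$.
\end{enumerate}
\end{cor}

In this sense the theorem of Loc and Zwara has no local version.
By (2), no condition which passes to direct powers characterizes the
regular points.
By (1), no condition which can be confirmed by a finite computation
characterizes the points that stay regular in all powers.
Some wildness assumption is necessary.
For representation-finite algebras \cite{Zfin} and for extended Dynkin
quivers \cite{Btame}, degenerations are described by inequalities between
dimensions of homomorphism spaces.
There $M^n$ degenerates to $N^n$ only if $M$ degenerates to $N$, which is
decidable.
Thus among the connected quivers without oriented cycles, the problem in
(3) is undecidable exactly for the wild ones.
We do not treat wild algebras which are not strictly wild, nor the virtual
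degenerations of \cite{Rie}.

In Section~2 we reduce Theorem~\ref{main} to Theorem~\ref{key}, a statement
about systems of matrix equations, which is proved in Sections~3, 4 and~5.
Several ingredients have precedents.
Our approximate solutions are a matrix version of those in \cite{GSS}.
The varieties in Section~2 are block versions of closures arising in low
rank matrix completion; compare \cite{BIJL} and \cite{BILPS}, where such
problems lead to NP-hardness results for orbit closures of tensors and
related varieties.
Encoding a machine by relations goes back to Post \cite{Post}, and the word
problem for finite quotients of semigroups to Gurevich \cite{Gur}.
The use of an additional commuting variable in Section~4 is in the spirit
of Umirbaev's work on subalgebras of free algebras \cite{Umi}.

\section{Orbit closures and matrix equations}

Two pointed varieties are smoothly equivalent if a third one admits smooth
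pointed morphisms to both.
We write $\Sing(\CY,y)$ for the class of $(\CY,y)$, and $\Sing(M,N)$ for
the class of $\ov{\CO}_M$ at a point of $\CO_N$.
The class determines whether the point is regular, normal, unibranch or
Cohen--Macaulay.
Here a point is unibranch if it has only one preimage in the normalization.

The first lemma is a form of Zwara's theorem on immersions of module
varieties \cite{Zimm}.
We include the short proof.

\begin{lem} \label{transfer}
Let $B$ be a finite dimensional algebra and $\varphi:A\to\BM_r(B)$
a homomorphism such that the induced functor $G:V\mapsto V^r$ from
$B$-modules to $A$-modules is fully faithful.
Then a $B$-module $M$ degenerates to $N$ if and only if $GM$ degenerates to
$GN$, and in this case $\Sing(M,N)=\Sing(GM,GN)$.
\end{lem}

\begin{proof}
By \cite{Bgeo}, the variety $\mod_{\BM_r(B)}(rd)$ is the fibre bundle
$\GL(rd)\times^{\GL(d)}\mod_B(d)$, so we may assume that $r=1$.
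For $L\in\mod_A(d)$, the module $B\otimes_AL$ is the cokernel of the map
$$
\mu_L:(B\otimes k^d)^g\to B\otimes k^d,\qquad
(b_i\otimes v_i)_i\mapsto
\sum_i\bigl(b_i\varphi(a_i)\otimes v_i-b_i\otimes a_iv_i\bigr).
$$
Let $\CU$ consist of the points $L$ such that
$B\otimes k^d=(1\otimes k^d)\oplus\im\mu_L$.
This set is locally closed, being given by the open condition that the two
subspaces span and by an upper bound on the rank of $\mu_L$.
A point $L$ lies in $\CU$ if and only if the canonical map
$L\to B\otimes_AL$ is bijective.
In that case $L$ inherits a $B$-module structure, which depends regularly
on $L\in\CU$ by Cramer's rule.
Since $G$ is fully faithful, $B\otimes_AGV\to V$ is bijective for every
$B$-module $V$.
Hence $G$ induces an equivariant isomorphism $\mod_B(d)\to\CU$.
It maps $\ov{\CO}_M$ onto $\ov{\CO}_{GM}\cap\CU$, which is open in
$\ov{\CO}_{GM}$.
\end{proof}

Let $B$ be any finite dimensional algebra defined over $F$, with generators
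$b_1,\ldots,b_m$.
Send $X$ to the matrix in $\BM_{m+2}(B)$ with ones on the first
superdiagonal, and $Y$ to the matrix with ones on the first subdiagonal and
$b_1,\ldots,b_m$ on the second, all other entries being zero.
This is Brenner's fully faithful embedding of $B$-modules into
$k\langle X,Y\rangle$-modules (see \cite[XIX.1]{SS}).
Composing it with the embedding fixed in Section~1, we obtain a functor as
in Lemma~\ref{transfer} which is defined over $F$.
Therefore it suffices to construct the modules in Theorem~\ref{main} over
some such algebra $B$, which may depend on $\CZ$.

Let $\Gamma$ be a finite dimensional algebra.
A homomorphism $\phi:P'\to P$ of right $\Gamma$-modules can be regarded as
a module $L(\phi)$ over the algebra $B$ of lower triangular
$2\times 2$-matrices over $\Gamma^{\rm op}$.
The group $H=\Aut(P')\times\Aut(P)$ acts on $\Hom_\Gamma(P',P)$.

\begin{lem} \label{morphisms}
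Let $\phi,\psi\in\Hom_\Gamma(P',P)$.
Then $L(\phi)$ degenerates to $L(\psi)$ if and only if
$\psi\in\ov{H\phi}$, and in this case
$\Sing(L(\phi),L(\psi))=\Sing(\ov{H\phi},\psi)$.
\end{lem}

\begin{proof}
Let $D=\Gamma^{\rm op}\times\Gamma^{\rm op}$ be the diagonal subalgebra of
$B$.
Restriction is an equivariant morphism $\mod_B(d)\to\mod_D(d)$.
Its fibre over the point $P'\oplus P$ is $\Hom_\Gamma(P',P)$, and the
stabilizer of this point is $H$.
Orbit maps in module varieties are separable.
So the preimage of $\CO_{P'\oplus P}$ is a locally closed subvariety of
$\mod_B(d)$ isomorphic to $\GL(d)\times^H\Hom_\Gamma(P',P)$.
It meets $\ov{\CO}_{L(\phi)}$ in the open subset
$\GL(d)\times^H\ov{H\phi}$.
\end{proof}

By a \emph{system} we mean a tuple $f=(f_1,\ldots,f_r)$ of polynomials in
noncommuting variables $\xi_1,\ldots,\xi_m,\xi'_1,\ldots,\xi'_m$ of the form
$$
f_l=\sum_{i,j=0}^m c_{lij}\,\xi_i\xi'_j,\qquad
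\text{where }c_{lij}\in F\text{ and }\xi_0=\xi'_0=1.
$$
For $n\geq 1$ we consider the morphism
\begin{gather*}
\Psi:\BM(n)^{2+2m}\to\BM(n)^{2+2m+r},\\
\Psi(g,g',\xi,\xi')=\bigl(g,\;g',\;(\xi_ig')_{1\leq i\leq m},\;
(g\xi'_j)_{1\leq j\leq m},\;f(\xi,\xi')\bigr),
\end{gather*}
and denote the closure of its image by $\CY_n(f)$.
Scalars are identified with scalar matrices.
For $y\in k^r$ we put $o_y=(0,0,0,0,y)$.

\begin{prop} \label{realize}
For every system $f$ there are a finite dimensional algebra $B$,
a $B$-module $M$ and a family $(N_y)_{y\in k^r}$ of $B$-modules, all defined
over $F$, such that the following holds for all $n$ and $y$.
The module $M^n$ degenerates to $N_y^n$ if and only if $o_y\in\CY_n(f)$,
and in this case $\Sing(M^n,N_y^n)=\Sing(\CY_n(f),o_y)$.
\end{prop}

\begin{proof}
Put $f_0=\xi_0\xi'_0$, which defines coefficients $c_{0ij}$.
Let $\Gamma$ be the algebra whose basis consists of orthogonal idempotents
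$e_1,\ldots,e_4$ and of elements
\begin{gather*}
\alpha_j\in e_2\Gamma e_1,\qquad\beta\in e_3\Gamma e_2,\qquad
\gamma_i\in e_4\Gamma e_3,\\
\beta\alpha_j\in e_3\Gamma e_1,\qquad\gamma_i\beta\in e_4\Gamma e_2,\qquad
\omega_l\in e_4\Gamma e_1,
\end{gather*}
where $0\leq i,j\leq m$ and $0\leq l\leq r$.
The multiplication is the one suggested by the notation, together with
$$
(\gamma_i\beta)\alpha_j=\gamma_i(\beta\alpha_j)=\sum_l c_{lij}\omega_l.
$$
Let $P'=(e_1+e_2)\Gamma$ and $P=(e_3+e_4)\Gamma$.
The homomorphisms $P'^n\to P^n$ are the left multiplications by the elements
$$
S\beta+\sum_iZ_i\,\gamma_i\beta+\sum_jX_j\,\beta\alpha_j+\sum_lY_l\,\omega_l,
\qquad S,Z_i,X_j,Y_l\in\BM(n).
$$
We set $M=L(\beta)$ and $N_y=L(\psi_y)$, where
$\psi_y=\omega_0+\sum_{l\geq 1}y_l\omega_l$.
The same expressions, with scalar $n\times n$-matrices as coefficients,
give $M^n$ and $N_y^n$.

The automorphisms of $P^n$ and of $P'^n$ are, respectively, the elements
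$ge_3+\sum z_i\gamma_i+he_4$ and $g'e_2+\sum x_j\alpha_j+h'e_1$ with
$g,h,g',h'$ invertible.
So the orbit $H\beta$ consists of the points
\begin{equation} \label{orbit}
S=gg',\qquad Z_i=z_ig',\qquad X_j=gx_j,\qquad Y_l=\sum_{i,j}c_{lij}z_ix_j,
\end{equation}
where $g,g'\in\GL(n)$ and $z_i,x_j\in\BM(n)$.
Let $\CU$ be the open subset of $\Hom_\Gamma(P'^n,P^n)$ on which $Y_0$ is
invertible.
If the point \eqref{orbit} lies in $\CU$, then $z_0$ and $x_0$ are
invertible.
The point does not change when $(g,g',z_i,x_j)$ is replaced by
$(gz_0^{-1},z_0g',z_iz_0^{-1},z_0x_j)$.
Hence $H\beta\cap\CU$ consists of the points \eqref{orbit} with
$$
z_i=\xi_i,\qquad x_j=\xi'_jC,\qquad\xi_0=\xi'_0=1,\qquad C\in\GL(n).
$$
Define $\iota:\GL(n)\times\BM(n)^{2+2m+r}\to\CU$ by sending
$(C;g,g',Z,X,Y)$ to
$$
gg'\beta+g'\gamma_0\beta+gC\beta\alpha_0+C\omega_0
+\sum_{i\geq 1}Z_i\gamma_i\beta+\sum_{j\geq 1}X_jC\beta\alpha_j
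+\sum_{l\geq 1}Y_lC\omega_l.
$$
This morphism has a left inverse, so it is a closed embedding.
We have just seen that
$$
H\beta\cap\CU=\iota\bigl(\GL(n)\times\Psi(\GL(n)^2\times\BM(n)^{2m})\bigr).
$$
Therefore $\ov{H\beta}\cap\CU=\iota(\GL(n)\times\CY_n(f))$.
Since $\psi_y=\iota(1;o_y)$, Lemma~\ref{morphisms} gives the claim.
\end{proof}

Each of the conditions (2) and (3) in Theorem~\ref{main} implies (1).
Indeed, the ideal of $\ov{\CO}_{M^n}$ in $\BM(nd)^g$ is the kernel of the
comorphism of the orbit map.
Elimination produces generators of this ideal over $F$, and the dimension
of the orbit, uniformly in $n$.
Substituting $N_\lambda^n$ into the generators, or into the appropriate
minors of their Jacobian matrix, we get equations for the set of parameters
$\lambda$ which satisfy the condition for a given $n$.
By Lemma~\ref{transfer} and Proposition~\ref{realize}, the rest of
Theorem~\ref{main} follows from the next result.

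\begin{thm} \label{key}
Let $\CZ\subseteq k^s$ be enumerable.
There are systems $f$ and $\widehat f$, and polynomial maps
$\lambda\mapsto y(\lambda)$ and $\lambda\mapsto\widehat y(\lambda)$ defined
over $F$, such that $o_{y(\lambda)}\in\CY_n(f)$ for all $\lambda\in k^s$
and $n\geq 1$, and the following holds.
\begin{enumerate}
\item[(1)] If $\lambda\notin\CZ$, then for all $n$ the variety $\CY_n(f)$
 is regular at $o_{y(\lambda)}$, and
 $o_{\widehat y(\lambda)}\notin\CY_n(\widehat f\,)$.
\item[(2)] If $\lambda\in\CZ$, then for all large $n$ the variety
 $\CY_n(f)$ is neither unibranch nor Cohen--Macaulay at $o_{y(\lambda)}$,
 and $o_{\widehat y(\lambda)}\in\CY_n(\widehat f\,)$.
\end{enumerate}
\end{thm}

\section{Approximate solutions and singularities}

Let $K=k((t))$.
A matrix over $K$ is called \emph{bounded} if its entries lie in $k[[t]]$,
and \emph{small} if they lie in $tk[[t]]$.
We write $a\equiv b$ if $a-b$ is small, and use the same notation for
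tuples.
A congruence may be multiplied by a bounded matrix on either side.
An \emph{approximate solution} of $f=y$ of size $n$ is a tuple $(\xi,\xi')$
of $n\times n$-matrices over $K$, not necessarily bounded, such that
$f(\xi,\xi')\equiv y$.

We shall use the usual curve selection lemma.
If $\Phi:\CV\to\CV'$ is a morphism of varieties, then a point $p$ lies in
the closure of $\Phi(\CV)$ if and only if there is $v\in\CV(K)$ such that
$\Phi(v)$ extends to a $k[[t]]$-point of $\CV'$ with value $p$ at $t=0$.

\begin{lem} \label{member}
The point $o_y$ lies in $\CY_n(f)$ if and only if $f=y$ has an approximate
solution of size $n$.
\end{lem}

\begin{proof}
If $\Psi(g,g',\xi,\xi')\equiv o_y$, then $(\xi,\xi')$ is an approximate
solution.
Conversely, every approximate solution satisfies
$\Psi(t^e,t^e,\xi,\xi')\equiv o_y$ for large $e$.
\end{proof}

\begin{prop} \label{dichotomy}
Assume that the differences $\xi_i-\xi'_i$, $1\leq i\leq m$, are among the
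polynomials of a system $f$.
Let $a\in k^{2m}$ be a point at which the differential of
$f:k^{2m}\to k^r$ is injective, and let $y=f(a)$.
If every approximate solution of $f=y$ of size $n$ is congruent to $a$,
then $\CY_n(f)$ is regular at $o_y$.
Otherwise $\CY_n(f)$ is neither unibranch nor Cohen--Macaulay at $o_y$.
\end{prop}

\begin{proof}
Write $\CY=\CY_n(f)$, $o=o_y$, $\CV=\BM(n)^{2+2m}$ and $v=(0,0,a)\in\CV$.
Then $\Psi(v)=o$.
At the scalar point $a$, the differential of $f$ on matrices is the tensor
product of the scalar differential with the identity of $\BM(n)$.
Hence the differential of $\Psi$ at $v$ is injective.

Where $g$ is invertible, the coordinates of $\Psi$ determine
$\xi'_j=g^{-1}(g\xi'_j)$ and then $\xi_j=\xi'_j+(\xi_j-\xi'_j)$ by regular
formulas.
So $\Psi$ is a closed embedding over the set $\det g\neq 0$, and likewise
over the set $\det g'\neq 0$.
Thus $\Psi:\CV\to\CY$ is birational, and
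\begin{equation} \label{singlocus}
\text{both $\det g$ and $\det g'$ vanish on the singular locus of $\CY$.}
\end{equation}

Let $\ov{\CV}$ be the projective space completing $\CV$, and let $\CG$ be
the closure of the graph of $\Psi$ in $\ov{\CV}\times\CY$.
We regard $\CV$ as an open subset of $\CG$.
The projection $\pi:\CG\to\CY$ is proper and birational, and $v$ is an
isolated point of $\pi^{-1}(o)$.
By curve selection, the points of $\pi^{-1}(o)$ are the limits in
$\ov{\CV}$ of the $K$-points $(g,g',\xi,\xi')$ whose image under $\Psi$ is
congruent to $o$.
For such a $K$-point, $g$ and $g'$ are small and $(\xi,\xi')$ is an
approximate solution.
Every approximate solution occurs in this way, by the proof of
Lemma~\ref{member}.
Therefore $\pi^{-1}(o)=\{v\}$ if and only if all approximate solutions of
size $n$ are congruent to $a$.

Let $R$ be the local ring of $\CY$ at $o$ and $R'$ that of $\CV$ at $v$.
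Then $R\subseteq R'$.
Since the differential of $\Psi$ at $v$ is injective, the maximal ideal of
$R$ generates the maximal ideal of $R'$.
If $\pi^{-1}(o)=\{v\}$, then $\pi$ is finite over a neighbourhood of $o$
and $R'$ is a finite $R$-module.
Nakayama's lemma gives $R=R'$, so $\CY$ is regular at $o$.

Now assume that $\pi^{-1}(o)\neq\{v\}$, so that this fibre is disconnected.
The morphism induced by $\pi$ between the normalizations of $\CG$ and $\CY$
has connected fibres, by Zariski's main theorem.
If $o$ had only one preimage in the normalization of $\CY$, then
$\pi^{-1}(o)$ would be the image of one such fibre, hence connected.
So $\CY$ is not unibranch at $o$.
As $R$ is excellent, its completion $\widehat R$ has at least two minimal
primes (see \cite[7.8.3]{EGA}).
The map $\widehat R\to\widehat{R'}$ is a surjection onto a domain of the
same dimension, so its kernel $\pp$ is one of them.

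Suppose that $R$, and hence $\widehat R$, is Cohen--Macaulay.
By Hartshorne's theorem \cite{Har}, the spectrum of $\widehat R$ is
connected in codimension one.
So there is a prime $\qq$ of height one which contains $\pp$ and another
minimal prime.
The ring $\widehat R_\qq$ is not a domain, so it is not regular.
Since the formal fibres of $R$ are regular, $R_{\qq\cap R}$ is not regular
either.
By \eqref{singlocus}, $\qq$ contains $\det g$ and $\det g'$.
These two polynomials vanish at $v$ and involve disjoint sets of
coordinates on $\CV$, so they form a regular sequence in
$\widehat{R'}=\widehat R/\pp$.
Hence $\qq$ has height at least two, a contradiction.
\end{proof}

\section{Nilpotent representations of finitely presented algebras}

Let $\Sigma$ be a finite alphabet containing letters
$\tau_1,\ldots,\tau_s$.
We fix a word $w$ in $\Sigma$ and finitely many relations
$\rho=\sum_v\rho_v\,v$, where $v$ runs over words and $\rho_v\in F$.
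Let $I$ be the ideal of $k\langle\Sigma\rangle$ generated by the relations.
For $\lambda\in k^s$ and $\sigma\in\Sigma$, we put
$\lambda_\sigma=\lambda_j$ if $\sigma=\tau_j$, and $\lambda_\sigma=0$ for
the remaining letters.
Let $\mm_\lambda$ be the ideal generated by all $\sigma-\lambda_\sigma$,
and set
$$
\CZ(I,w)=\{\lambda\in k^s\mid w\notin I+\mm_\lambda^D
\text{ for some }D\geq 1\}.
$$
In this section we prove Theorem~\ref{key} for the sets $\CZ(I,w)$.

Let $\ell\geq 1$ bound the lengths of $w$ and of the words in the
relations, and let $1$ denote the empty word.
As the variables $\xi_i$ we take
$$
x_\sigma\;(\sigma\in\Sigma),\qquad
z_v\;(v\text{ a word of length }|v|\leq\ell),\qquad b,\,c,\,e,\,h,\,p,\,q,\,u.
$$
Each of them has a primed copy.
Consider the equations
\begin{gather}
\xi_i-\xi'_i=0\quad\text{for all }i,\qquad
x_\sigma=\lambda_\sigma,\qquad b=c=p=q=0, \label{eq1}\\
z_{v\sigma}-z_vx'_\sigma=0\quad(|v|<\ell),\qquad
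z_\sigma-x_\sigma z'_1=0,\qquad\sum_v\rho_vz_v=0, \label{eq2}\\
u-hq'=0,\quad h-pu'-z_wb'=0,\quad e-hc'=0,\quad z_1-z_1e'=0, \label{eq3}
\end{gather}
where $\sigma$ runs over $\Sigma$ and $\rho$ over the relations.
Their left hand sides form a system $f$, and their right hand sides form
the vector $y(\lambda)$.
Adding the equation $e=1$, we obtain $\widehat f$ and $\widehat y(\lambda)$.
The role of \eqref{eq2} is to magnify the value of $w$, and that of
\eqref{eq3} is to turn a non-zero value, of however small a rank, into the
identity matrix.

The equations $f=y(\lambda)$ have the scalar solution $a(\lambda)$ in which
$x_\sigma=x'_\sigma=\lambda_\sigma$ and all other variables are zero.
The differential of $f$ at $a(\lambda)$ is injective.
Indeed, take a vector in its kernel.
By \eqref{eq1}, its primed and unprimed coordinates agree, and its
coordinates $x_\sigma,b,c,p,q$ vanish.
The coordinates $u,h,e,z_1$ vanish by \eqref{eq3}.
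Finally, \eqref{eq2} gives $z_{v\sigma}=\lambda_\sigma z_v$, so all $z_v$
vanish.

\begin{lem} \label{outside}
If $\lambda\notin\CZ(I,w)$, then every approximate solution of
$f=y(\lambda)$, of any size, is congruent to $a(\lambda)$.
\end{lem}

\begin{proof}
Take an approximate solution and write $z=z_1$.
By \eqref{eq1}, each matrix is congruent to its primed copy, the matrices
$x_\sigma$ and $x'_\sigma$ are bounded, and $b,c,p,q$ are small.
The subspace
$$
J=\{\phi\in k\langle\Sigma\rangle\mid z\,\phi(x')\text{ is small}\}
$$
is therefore a right ideal.
By \eqref{eq2},
$$
zx'_\sigma\equiv z_\sigma\equiv x_\sigma z'_1\equiv x_\sigma z.
$$
Multiplying by the bounded matrix $\phi(x')$, we get
$zx'_\sigma\phi(x')\equiv x_\sigma z\phi(x')$.
So $J$ is a two-sided ideal.
Induction on $|v|$ shows that $z_v\equiv z\,v(x')$.
Hence the last equation in \eqref{eq2} gives $I\subseteq J$.
Since $x'_\sigma\equiv\lambda_\sigma$, the matrix $\phi(x')$ is divisible
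by $t^D$ for $\phi\in\mm_\lambda^D$.
Thus $\mm_\lambda^D\subseteq J$ as soon as $t^Dz$ is small.
By the assumption on $\lambda$, it follows that $w\in J$.
In other words, $z_w$ is small.

Now \eqref{eq3} yields $h\equiv pu'\equiv pu\equiv phq'$.
Suppose that the least valuation $\nu$ of an entry of $h$ is not positive.
All entries of $phq'$ have valuation at least $\nu+2$, so $h-phq'$ has an
entry of valuation $\nu$, a contradiction.
Hence $h$ is small, and so are $u$, $e$ and $e'$.
The matrix $1-e'$ has a bounded inverse and $z(1-e')$ is small.
So $z$ is small, and so are all the matrices $z_v\equiv z\,v(x')$.
\end{proof}

\begin{lem} \label{inside}
If $\lambda\in\CZ(I,w)$, then for all large $n$ the equations
$f=y(\lambda)$ have an approximate solution of size $n$ with $e=1$.
\end{lem}

\begin{proof}
Choose $D$ such that $w\notin I+\mm_\lambda^D$.
The module $k\langle\Sigma\rangle/(I+\mm_\lambda^D)$ is finite dimensional,
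$w$ acts on it non-trivially, and all its composition factors are
isomorphic to the one-dimensional module
$k\langle\Sigma\rangle/\mm_\lambda$.
Adding copies of the latter, we find for every large $n$ matrices
$x_\sigma\in\BM(n)$ which satisfy the relations, such that $w(x)\neq 0$ and
all $x_\sigma-\lambda_\sigma$ are strictly lower triangular.
After conjugation by $\diag(t,t^2,\ldots,t^n)$ we have
\begin{equation} \label{rep}
x_\sigma\equiv\lambda_\sigma,\qquad\rho(x)=0\text{ for all relations }\rho,
\qquad w(x)\neq 0.
\end{equation}
Let $E_{i,j}$ denote the matrix units.
By the Smith normal form, there are $G,G'\in\GL_n(k[[t]])$ and $\nu\geq 0$
such that $Gw(x)G'E_{1,1}=t^\nu E_{1,1}$.
We replace $x_\sigma$ by $Gx_\sigma G^{-1}$, which preserves \eqref{rep},
and put $b=tGG'E_{1,1}$.
Then $w(x)b=t^{\nu+1}E_{1,1}$.
Set
\begin{gather*}
p=t\sum_{i<n}E_{i+1,i},\qquad q=t\sum_{i<n}E_{i,i+1},\qquad
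h=\diag(t^{-2n},t^{-2n+2},\ldots,t^{-2}),\\
c=h^{-1},\qquad u=hq,\qquad e=1,\qquad z_v=t^{-2n-\nu-1}v(x),
\end{gather*}
and let each primed matrix be equal to the unprimed one.
The matrices $b,c,p,q$ are small, so \eqref{eq1} holds up to small
matrices.
The equations \eqref{eq2} hold exactly, because $z_1$ is scalar.
So do the equations \eqref{eq3}, because
$h-phq=t^{-2n}E_{1,1}=z_wb$.
\end{proof}

Lemmas~\ref{outside} and~\ref{inside}, together with Lemma~\ref{member} and
Proposition~\ref{dichotomy} for $a=a(\lambda)$, give the following.

\begin{cor} \label{keyforalg}
The conclusion of Theorem~\ref{key} holds for $\CZ=\CZ(I,w)$.
\end{cor}

\section{Machines and enumerable sets}

It remains to obtain all enumerable sets from the sets $\CZ(I,w)$.

\begin{prop} \label{machine}
Let $r\geq 1$ and let $\CZ\subseteq k^s$ be the union of the zero sets of
a computable sequence of $r$-tuples of polynomials in
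$\BZ[T_1,\ldots,T_s]$.
Then $\CZ=\CZ(I,w)$ for some alphabet $\Sigma$, word $w$ and ideal $I$
generated by finitely many relations with integer coefficients.
\end{prop}

\begin{proof}
We first describe a machine, then the relations, and finally prove the two
inclusions.

Let $\CC$ be the finite set of $3\times 3$-matrices over
$\BZ[T_1,\ldots,T_s]$ which send a row vector $(x,y,z)$, by right
multiplication, to one of the vectors
$$
(x,y,z),\quad(x,x,z),\quad(x,T_jy,z),\quad(x,y,z\pm y),\quad(z,0,0).
$$
A \emph{program} for a polynomial $P$ is a sequence $C_1,\ldots,C_m$ in
$\CC$ such that $(1,0,0)C_1\cdots C_m=(P,0,0)$.
A program can be computed from $P$: one builds the monomials in the second
coordinate and adds them up in the third.

Take a Turing machine which works through the given sequence, and signals
whenever its tape displays programs for the next $r$-tuple.
Let $(P_{i,1},\ldots,P_{i,r})$ be this tuple if there is a signal at step
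$i$, and let $P_{i,1}=\cdots=P_{i,r}=1$ otherwise.
Then
$$
\CZ=\bigcup_{i\geq 0}\{\lambda\in k^s\mid
P_{i,1}(\lambda)=\cdots=P_{i,r}(\lambda)=0\}.
$$
With a large enough alphabet, $i$ steps of this machine can be simulated
and counted on a tape with $i$ cells, while the original content of the
tape is kept on a separate track.
Hence there is a second deterministic machine with the following
properties.
\begin{itemize}
\item Its tape has the form $\lend u\rend$, where $u$ is a word in
 a finite alphabet $\Delta$ containing $\Delta_0=\{1,\ldots,r\}$.
 The end markers are never overwritten, crossed or written elsewhere.
\item At each step it emits a matrix from $\CC$, which depends only on the
 state and on the symbol read.
\item It has distinguished states $q_0,q_1,\ldots,q_r$, and no step is
 possible in the state $q_0$.
\item Let it start on $\lend$ in a state $q_l$, $1\leq l\leq r$, with tape
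 $\lend u\rend$.
 If $u$ is a word in $\Delta_0$, then it emits a program for $P_{|u|,l}$
 and stops on $\lend$ in the state $q_0$, with tape $\lend u\rend$.
 If $u$ is not a word in $\Delta_0$, which it checks first, then it never
 reaches $q_0$.
\end{itemize}
A configuration is written as a word, by inserting the state into the tape
word immediately before the symbol read.
The steps are then given by finitely many replacement rules $U\to U'$, of
the form $qa\to bq'$ for a move to the right and $cqa\to q'cb$ for a move
to the left.
The rules preserve length, and at most one of them applies to a given
configuration.
For arbitrary words $W_1$ and $W_2$, the word $W_1UW_2$ is a configuration
if and only if $W_1U'W_2$ is one.

Let $\Sigma$ consist of $\tau_1,\ldots,\tau_s$, the tape symbols including
the end markers, and three letters $q^{(1)},q^{(2)},q^{(3)}$ for each state
$q$.
If a word $U$ contains exactly one state $q$, we write $U^{(\alpha)}$ for
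the word obtained by replacing $q$ with $q^{(\alpha)}$.
Let $I$ be given by the relations
\begin{align}
\tau_j\sigma&=\sigma\tau_j
 &&(1\leq j\leq s,\;\sigma\in\Sigma), \label{rel1}\\
U^{(\alpha)}&=\sum_{\beta=1}^3C_{\alpha,\beta}(\tau)\,U'^{(\beta)}
 &&(1\leq\alpha\leq 3), \label{rel2}\\
q_l^{(1)}\lend&=q_0^{(1)}\lend\,l
 &&(1\leq l\leq r), \label{rel3}
\end{align}
where $U\to U'$ runs over the rules and $C$ is the matrix emitted by the
rule.
For a word $u$ in $\Delta_0$ put $w_u=q_0^{(1)}\lend u\rend$, and let
$w=q_0^{(1)}\lend\rend$.
Applying \eqref{rel3} and then following the computation by means of
\eqref{rel1} and \eqref{rel2}, we get
\begin{equation} \label{step}
w_{lu}-P_{|u|,l}(\tau)\,w_u\in I.
\end{equation}

Assume that $\lambda\notin\CZ$.
For every $i$ choose $l_i$ with $P_{i,l_i}(\lambda)\neq 0$.
Given $D$, let $u=l_{D-1}\ldots l_1l_0$ and $P=\prod_{i<D}P_{i,l_i}$.
The word $w_u$ lies in $\mm_\lambda^D$, so
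$P(\tau)w\in I+\mm_\lambda^D$ by \eqref{step}.
Since $P(\lambda)\neq 0$, the element $P(\tau)$ is invertible modulo
$I+\mm_\lambda^D$.
Thus $w\in I+\mm_\lambda^D$ for all $D$, that is, $\lambda\notin\CZ(I,w)$.

Assume now that $\lambda\in\CZ$.
We shall construct a linear form $\chi$ on $k\langle\Sigma\rangle$ which
satisfies $\chi(w)=1$ and vanishes on $I+\mm_\lambda^D$ for some $D$.
For the words $u$ in $\Delta_0$, define scalars $\pi_u$ by giving the empty
word the value $1$ and putting $\pi_{lu}=P_{|u|,l}(\lambda)\,\pi_u$.
As $\lambda\in\CZ$, we have $\pi_u=0$ for all sufficiently long $u$.
Suppose that the computation starting from a configuration $W$ emits
$C_1,\ldots,C_m$, where $m\geq 0$, and stops in $q_0\lend u\rend$ for
a word $u$ in $\Delta_0$.
Then we set
$$
\chi(W^{(\alpha)})=\pi_u\cdot
\bigl(C_1(\lambda)\cdots C_m(\lambda)\bigr)_{\alpha,1}.
$$
On all other words without letters $\tau_j$ we set $\chi=0$.
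To evaluate $\chi$ on an arbitrary word, we replace each $\tau_j$ by the
scalar $\lambda_j$.
Then $\chi(w_u)=\pi_u$, and in particular $\chi(w)=1$.

We check that $\chi$ takes the same value on both sides of each relation
multiplied by words $W_1$ on the left and $W_2$ on the right.
This is clear for \eqref{rel1}, so we may assume that $W_1$ and $W_2$
contain no letters $\tau_j$.
For \eqref{rel2}, both values are zero unless $W_1UW_2$ is a configuration.
If it is one, then $W_1U'W_2$ is its unique successor, and the equality
follows from the definition of $\chi$.
For \eqref{rel3}, both values are zero unless $W_1$ is empty and
$W_2=u\rend$ for a word $u$ in $\Delta$.
If $u$ is a word in $\Delta_0$, then the two values are
$\pi_uP_{|u|,l}(\lambda)$ and $\pi_{lu}$, which agree.
Otherwise both are zero, the first one by the last property of the machine.
Thus $\chi(I)=0$.

The ideal $\mm_\lambda^D$ is spanned by the products of at least $D$
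factors $\sigma-\lambda_\sigma$.
If one of the factors is $\tau_j-\lambda_j$, then $\chi$ vanishes on the
product.
Otherwise the product is a word of length at least $D$ without letters
$\tau_j$.
Since the rules preserve length, $\chi$ can be non-zero on such a word only
if its length is $|u|+3$ for some $u$ with $\pi_u\neq 0$.
Hence $\chi(\mm_\lambda^D)=0$ for large $D$, and $\lambda\in\CZ(I,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
By Kronecker's theorem, every ideal of $F[T_1,\ldots,T_s]$ has the same
radical as an ideal with $s+1$ generators.
Such generators can be found by a search, because equality of radicals is
decidable.
So $\CZ$ is the union of the zero sets of a computable sequence of
$(s+1)$-tuples.
Let $\theta=(\theta_1,\ldots,\theta_m)$ generate the field $F$.
Clearing denominators, we write the polynomials in these tuples as
$P(\theta,T_1,\ldots,T_s)$, where $P$ has integer coefficients.
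Proposition~\ref{machine}, applied to the polynomials $P$, gives a set
$\CZ(I,w)\subseteq k^{m+s}$ such that
$$
\CZ=\{\lambda\in k^s\mid(\theta,\lambda)\in\CZ(I,w)\}.
$$
We apply Corollary~\ref{keyforalg} to this set and substitute $\theta$ for
the first $m$ parameters.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{undec}]
Let $P_0,P_1,\ldots$ be a computable list, without repetitions, of the
monic irreducible polynomials in one variable over the prime field, and let
$S\subseteq\BN$ be recursively enumerable but not recursive.
The set $\CZ\subseteq k$ of all roots of the polynomials $P_i$, $i\in S$,
is enumerable.
Given $i$, one can compute a root $\lambda_i\in\ov{F}$ of $P_i$, and
$\lambda_i\in\CZ$ if and only if $i\in S$.

Choose $M$ and $(N_\lambda)$ as in condition (2) and in the last sentence
of Theorem~\ref{main}.
Each of the four properties in (1) holds for $N_{\lambda_i}$ and all $n$ if
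and only if $i\notin S$.
Since the complement of $S$ is not recursively enumerable, this proves (1).
The parameters $\lambda$ for which $\ov{\CO}_{M^n}$ is singular at
$N_\lambda^n$ for some $n\leq m$ form a closed subset of $k$ contained in
$\CZ$.
As $\CZ\neq k$, this subset is finite, whereas $\CZ$ is infinite.
This proves (2).
Finally, (3) follows in the same way as (1), with $L$ the module in
condition (3) of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIJL}
M.~Bl\"aser, C.~Ikenmeyer, G.~Jindal and V.~Lysikov,
\textit{Generalized matrix completion and algebraic natural proofs},
Proc.\ 50th ACM Symposium on Theory of Computing (2018), 1193--1206.

\bibitem{BILPS}
M.~Bl\"aser, C.~Ikenmeyer, V.~Lysikov, A.~Pandey and F.-O.~Schreyer,
\textit{Variety membership testing, algebraic natural proofs, and geometric
complexity theory}, arXiv:1911.02534.

\bibitem{BZ}
G.~Bobi\'nski and G.~Zwara,
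\textit{Schubert varieties and representations of Dynkin quivers},
Colloq.\ Math.\ \textbf{94} (2002), 285--309.

\bibitem{Bgeo}
K.~Bongartz,
\textit{A geometric version of the Morita equivalence},
J.~Algebra \textbf{139} (1991), 159--171.

\bibitem{Bmin}
K.~Bongartz,
\textit{Minimal singularities for representations of Dynkin quivers},
Comment.\ Math.\ Helv.\ \textbf{69} (1994), 575--611.

\bibitem{Btame}
K.~Bongartz,
\textit{Degenerations for representations of tame quivers},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{28} (1995), 647--668.

\bibitem{EGA}
A.~Grothendieck,
\textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie},
Publ.\ Math.\ IH\'ES \textbf{24} (1965).

\bibitem{GSS}
Z.~Guo, N.~Saxena and A.~Sinhababu,
\textit{Algebraic dependencies and PSPACE algorithms in approximative
complexity over any field}, Theory Comput.\ \textbf{15} (2019).

\bibitem{Gur}
Yu.~Gurevich,
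\textit{The word problem for certain classes of semigroups} (in Russian),
Algebra i Logika \textbf{5} (1966), 25--35.

\bibitem{Har}
R.~Hartshorne,
\textit{Complete intersections and connectedness},
Amer.\ J.\ Math.\ \textbf{84} (1962), 497--508.

\bibitem{HT}
N.~Hiramatsu and R.~Takahashi,
\textit{A topology on the set of isomorphism classes of maximal
Cohen--Macaulay modules}, arXiv:1904.06035.

\bibitem{LZ}
N.~Q.~Loc and G.~Zwara,
\textit{Regular orbit closures in module varieties}, arXiv:math/0612541.

\bibitem{LZhyp}
N.~Q.~Loc and G.~Zwara,
\textit{Modules and quiver representations whose orbit closures are
hypersurfaces}, Colloq.\ Math.\ \textbf{134} (2014), 57--74.

\bibitem{Nor}
N.~Nornes,
\textit{Module degenerations and finite field extensions},
arXiv:1506.05832.

\bibitem{Post}
E.~L.~Post,
\textit{Recursive unsolvability of a problem of Thue},
J.~Symbolic Logic \textbf{12} (1947), 1--11.

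\bibitem{Rie}
C.~Riedtmann,
\textit{Degenerations for representations of quivers with relations},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{19} (1986), 275--301.

\bibitem{SS}
D.~Simson and A.~Skowro\'nski,
\textit{Elements of the Representation Theory of Associative Algebras,
Vol.~3}, Cambridge Univ.\ Press, 2007.

\bibitem{Umi}
U.~U.~Umirbaev,
\textit{Some algorithmic questions concerning associative algebras},
Algebra and Logic \textbf{32} (1993), 244--255.

\bibitem{Zfin}
G.~Zwara,
\textit{Degenerations for modules over representation-finite algebras},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{127} (1999), 1313--1322.

\bibitem{Zimm}
G.~Zwara,
\textit{Immersions of module varieties},
Colloq.\ Math.\ \textbf{82} (1999), 287--299.

\bibitem{Zgiv}
G.~Zwara,
\textit{Degenerations of finite-dimensional modules are given by
extensions}, Compositio Math.\ \textbf{121} (2000), 205--218.

\bibitem{Zuni}
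G.~Zwara,
\textit{Unibranch orbit closures in module varieties},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{35} (2002), 877--895.

\bibitem{Zbad}
G.~Zwara,
\textit{An orbit closure for a representation of the Kronecker quiver with
bad singularities}, Colloq.\ Math.\ \textbf{97} (2003), 81--86.

\bibitem{Zcodim2}
G.~Zwara,
\textit{Orbit closures for representations of Dynkin quivers are regular in
codimension two}, J.~Math.\ Soc.\ Japan \textbf{57} (2005), 859--880.

\bibitem{Zsur}
G.~Zwara,
\textit{Singularities of orbit closures in module varieties},
in: Representations of Algebras and Related Topics, Eur.\ Math.\ Soc.,
Z\"urich, 2011, 661--725.

\end{thebibliography}
\end{document}
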